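\documentclass[a4paper]{article}
\usepackage{mathrsfs, amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\setlist[enumerate]{label=(\alph*), itemsep=0pt}

\begin{document}
\title{DP-$3$-coloring of sparse graphs and of planar graphs\\ without normally adjacent short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph sparse if $3|E(H)|\le 5|V(H)|-5$ for each of its nonempty subgraphs $H$. We prove that every sparse graph is DP-$3$-colorable, and hence $3$-choosable. This is best possible, since the statement fails with $5|V(H)|-4$. Consequently, every planar graph without triangles normally adjacent to $8^-$-cycles and without $4$-cycles normally adjacent to $5^-$-cycles is DP-$3$-colorable, and so is every projective planar graph of girth at least five. We also remove the consistency hypothesis from the main theorem in [Discrete Math. 345 (2022) 112986], which answers a question asked there. Tightness is discussed in the final section.

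Keywords: DP-coloring; List coloring; Fractional arboricity; Potential method
\end{abstract}

\section{Introduction}
Graphs are finite and simple, and multigraphs appear only in Section~\ref{sec:2}. A graph is \textbf{$k$-choosable} if it can be properly colored from any lists of size $k$. Thomassen \cite{T95} proved that planar graphs of girth at least five are $3$-choosable, and much later work asks which short cycles can be allowed. For this purpose Dvo\v{r}\'ak and Postle \cite{DP} introduced DP-coloring, which we need only for three colors.

\begin{definition}
A \textbf{$3$-matching assignment} $\mathscr M$ of a graph $G$ gives each edge $uv$ a matching $\mathscr M_{uv}$ between $\{u\}\times[3]$ and $\{v\}\times[3]$. An \textbf{$\mathscr M$-coloring} is a map $\phi\colon V(G)\to[3]$ such that $(u,\phi(u))(v,\phi(v))\notin\mathscr M_{uv}$ for every edge $uv$. The graph is \textbf{DP-$3$-colorable} if it has an $\mathscr M$-coloring for every $\mathscr M$. The assignment is \textbf{consistent on triangles} if following the matchings once around a triangle never leads from a color of a vertex to another color of that vertex.
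\end{definition}

Colorability for all assignments consistent on triangles already implies $3$-choosability. Dvo\v{r}\'ak and Postle \cite{DP} proved this property for planar graphs without cycles of length $4$ to $8$, and Liu and Li \cite{LL} proved it for planar graphs without adjacent cycles of length at most $8$. Lu, Rao, Wang and Wang \cite{LRWW} went further.

A $k^-$-cycle has length at most $k$, and two cycles are \textbf{normally adjacent} if their intersection is $K_2$. Let $\mathscr G$ consist of the plane graphs in which no triangle is normally adjacent to an $8^-$-cycle, no $4$-cycle to a $6^-$-cycle, and no $5$-cycle to a $5$-cycle. A cycle is \textbf{normal} unless it is the outer cycle of a subgraph isomorphic to one of six plane graphs. Four of these have one internal vertex, and inner faces of lengths $(5,6,6)$, $(5,6,7)$, $(6,6,6)$ or $(4,7,7)$. The other two have two adjacent internal vertices of degree three, and inner faces of lengths $(5,6,5,6)$ or $(4,7,4,7)$, where the two longer faces share the internal edge.

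\begin{theorem}[Lu et al.\ \cite{LRWW}]\label{OLD}
Let $G\in\mathscr G$, and let $\mathscr M$ be consistent on triangles. If $|S|\le1$, or $S$ is the vertex set of a normal $12^-$-cycle, then every $\mathscr M$-coloring of $G[S]$ extends to $G$.
\end{theorem}

They asked whether the graphs in $\mathscr G$ are DP-$3$-colorable. Jin, Kang and Zhu \cite{JKZ} proved this for planar graphs without $4$-, $6$- and $8$-cycles. Han et al.\ \cite{Han} proved that triangle-free planar graphs without $4$-cycles normally adjacent to $5^-$-cycles are DP-$3$-colorable; for $3$-choosability this is due to Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski \cite{DLS}.

In ordinary coloring, results of this kind can often be derived from a density bound.

\begin{theorem}[Kostochka and Yancey \cite{KY4}]
Every $4$-critical graph on $n$ vertices has at least $(5n-2)/3$ edges.
\end{theorem}

For DP-coloring the known bound is weaker.

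\begin{theorem}[Bradshaw, Choi, Kostochka and Xu \cite{BCKX}]\label{BCKX}
Every DP-$4$-critical graph on $n\ge11$ vertices has at least $(8n+1)/5$ edges.
\end{theorem}

The ratio $8/5$ does not even reach planar graphs of girth five, whose ratio can approach $5/3$. Our main theorem reaches $5/3$. Write $e(X)$ for the number of edges of $G[X]$. A graph is \textbf{sparse} if $3e(X)\le5|X|-5$ for every nonempty vertex set $X$, that is, if its fractional arboricity is at most $5/3$.

\begin{theorem}\label{MR}
Let $G$ be a graph with a $3$-matching assignment $\mathscr M$, and let $S\subseteq V(G)$. Suppose that $G-S$ is sparse and that
\[
3\big(e(S\cup X)-e(S)\big)\le5|X|+2\qquad\text{for every }X\subseteq V(G)\setminus S.
\]
Then every $\mathscr M$-coloring of $G[S]$ extends to $G$.
\end{theorem}

Taking $S=\emptyset$ gives the first corollary. The second follows from it by Euler's formula; for ordinary coloring it is due to Thomassen \cite{T94}.

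\begin{corollary}\label{SP}
Every sparse graph is DP-$3$-colorable.
\end{corollary}

\begin{corollary}
Every graph of girth at least five in the projective plane is DP-$3$-colorable.
\end{corollary}

Let $\mathscr H\supseteq\mathscr G$ consist of the plane graphs in which no triangle is normally adjacent to an $8^-$-cycle and no $4$-cycle is normally adjacent to a $5^-$-cycle. Thus a $5$-cycle may now be adjacent to a $5$-cycle, and a $4$-cycle to a $6$-cycle.

\begin{theorem}\label{PL}
Let $\mathscr M$ be an arbitrary $3$-matching assignment of $G$. Every $\mathscr M$-coloring of $G[S]$ extends to $G$ in each of the following cases:
\begin{enumerate}
\item $G\in\mathscr H$, and either $|S|\le1$ or $S$ is the vertex set of a $7^-$-cycle;
\item $G\in\mathscr G$, and $S$ is the vertex set of a normal $12^-$-cycle.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every graph in $\mathscr H$ is DP-$3$-colorable.
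\end{corollary}

This contains the DP-colorability results of \cite{JKZ, Han} quoted above.

\begin{remark}
Corollary~\ref{SP} is best possible; see Section~\ref{sec:4}. It is not a bound on the total number of edges of a critical graph, so it does not imply Theorem~\ref{BCKX}. The proof of Theorem~\ref{PL}(b) uses Theorem~\ref{OLD} for triangle-free graphs. The proofs of Theorems~\ref{MR} and~\ref{PL}(a) are self-contained.
\end{remark}

We use the potential method. The potential $5|X|-3e(X)$, the gap inequality, the identification next to two adjacent vertices of degree three and the basic discharging rule come from \cite{KY4}. Identification in DP-coloring comes from \cite{DP}, and potentials that account for shortened lists are used in \cite{BCKX}. Two steps of \cite{KY4} fail in DP-coloring: parallel edges cannot be merged, and a colored subgraph cannot be collapsed to a triangle. We pay for the first by marking the identified vertex. In place of the second, we simulate two colorings of a subgraph by a single vertex, and we discharge in a quotient graph.

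Section~\ref{sec:2} proves Theorem~\ref{MR}, Section~\ref{sec:3} proves Theorem~\ref{PL}, and Section~\ref{sec:4} discusses tightness and open questions.

\section{Proof of Theorem~\ref{MR}}\label{sec:2}
An \textbf{instance} $K$ consists of a loopless multigraph, a perfect matching between the three colors of the two ends of each edge, a multiset of \textbf{bans}, and a set of \textbf{marked} vertices. A ban forbids one color at one vertex. A coloring must respect the matchings and the bans; the marks do not affect it. An edge is \textbf{straight} if its matching is the identity. Subinstances are obtained by deleting vertices, edges and bans. An instance is \textbf{critical} if it has no coloring but all its proper subinstances have one. A critical instance is connected, and at each vertex the degree plus the number of bans is at least three.

Let $m(X)$ and $b(X)$ count the marks and the bans on $X\subseteq V(K)$, and put
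\[
p_K(X)=5|X|-3e(X)-m(X),\qquad \rho_K(X)=p_K(X)-3b(X),\qquad \rho(K)=\rho_K(V(K)).
\]
The set $X$ is \textbf{unmarked} if $m(X)=0$, \textbf{free} if $b(X)=0$, and \textbf{dense} if it is nonempty and $5|X|-3e(X)\le4$. The instance is \textbf{admissible} if every dense set contains a mark.

For a coloring $\phi$ of $K[Z]$, let $K_\phi$ be obtained by deleting $Z$ and replacing each edge that leaves $Z$ with the ban it induces. Then
\begin{equation}\label{REL}
\rho_{K_\phi}(X)=\rho_K(Z\cup X)-\rho_K(Z).
\end{equation}

\begin{theorem}\label{POT}
If $K$ is an admissible critical instance with at least one ban, then $\rho(K)\le-3$.
\end{theorem}

To deduce Theorem~\ref{MR}, suppose that $\phi$ does not extend. Complete the matchings, and take a critical subinstance of $G_\phi$, with no marks. If it has a ban, then its vertex set violates the displayed hypothesis. Otherwise color one of its vertices, and apply Theorem~\ref{POT} to a critical subinstance of the rest. By \eqref{REL} we obtain a dense set in $G-S$, a contradiction.

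Both $p$ and $\rho$ are submodular. Moreover, if $X\cap Y\cap Z=\emptyset$, then inclusion--exclusion gives
\begin{equation}\label{THREE}
p(X\cup Y\cup Z)\le p(X)+p(Y)+p(Z)-p(X\cap Y)-p(Y\cap Z)-p(X\cap Z).
\end{equation}
A nonempty set $X$ is \textbf{rigid} if $p(X)\le p(Z)$ for every nonempty $Z\subseteq X$. If a rigid set $X$ meets $Y$, then $p(X\cup Y)\le p(Y)$ and $\rho(X\cup Y)\le\rho(Y)$. Hence the union of two intersecting rigid sets is rigid.

\begin{proof}[Proof of Theorem~\ref{POT}]
Let $G$ be a counterexample with the least number $n$ of vertices, and let $V=V(G)$. Functions without a subscript refer to $G$. We have $n\ge3$. Indeed, a single vertex needs three bans. Two vertices joined by one edge need four bans, by two edges need two bans and a mark, and by more edges have a ban and a mark.

Remove marks one at a time, as long as every dense \emph{proper} subset of $V$ keeps a mark. Afterwards the following hold.
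\begin{enumerate}[label=(M\arabic*), leftmargin=4em]
\item $\rho(G)\ge-2$, and $\rho(G)\ge-1$ if $G$ is no longer admissible.
\item Each marked vertex $u$ is the only marked vertex of some minimal dense set $D_u\ne V$. This set is rigid and $p(D_u)\le3$.
\end{enumerate}
An instance is \textbf{small} if it is $G$, or if it is admissible and critical with fewer than $n$ vertices. For $\emptyset\ne Z\subsetneq V(K)$, the \textbf{gap} of $Z$ is $g_K(Z)=\rho_K(Z)-\rho(K)$. The edges leaving $Z$ are its \textbf{cut edges}. Their number is $d(Z)$, and the set of their ends in $Z$ is $\partial Z$.

\begin{lemma}\label{GAP}
Let $K$ be small and $\emptyset\ne Z\subsetneq V(K)$.
\begin{enumerate}
\item $g_K(Z)\ge3$.
\item If $g_K(Z)\le5$, then $K_\phi$ is critical for every coloring $\phi$ of $K[Z]$.
\item If $k$ new bans make $K[Z]$ uncolorable, then $\rho_K(Y)\le3k-3$ for some nonempty $Y\subseteq Z$.
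\item If some color is used on $q\in Z$ by no coloring of $K[Z]$, then $\rho_K(Y)\le2$ for some $Y$ with $q\in Y\subseteq Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi$ color $K[Z]$, and let $K'$ be a critical subinstance of $K_\phi$. It has a ban, since otherwise it is a proper subinstance of $K$. So $\rho(K')\le-3$, and \eqref{REL} gives $\rho_K(Z\cup V(K'))\le\rho_K(Z)-3$. Repeating this step proves (a). If $K'\ne K_\phi$, then either the step is taken twice or $K'$ misses an edge or a ban, so $g_K(Z)\ge6$. This proves (b).

For (c), take a critical subinstance; it must have a ban. For (d), take $Y=\{q\}$ if $q$ has a ban. Otherwise give $q$ the unused color and apply the step above inside $K[Z]$.
\end{proof}

Taking $Z$ to be a single vertex shows that a small instance without bans contains a mark. In $G$ we have
\begin{equation}\label{ONE}
\rho(X)\ge1\ \text{ for }\emptyset\ne X\subsetneq V,\qquad p(X)\ge1\ \text{ for }\emptyset\ne X\subseteq V.
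\end{equation}
Hence the sets $D_u$ are free, and a banned vertex is unmarked and has exactly one ban. By Lemma~\ref{GAP}(c), for $Z\ne V$ every vertex of $Z$ takes at least two colors in the colorings of $G[Z]$.

The next lemma replaces two colorings of a set with a single vertex.

\begin{lemma}\label{BIT}
Let $K$ be small, let $g_K(Z)\le4$, and suppose that $U=V(K)\setminus Z$ has at most $n-2$ vertices.
\begin{enumerate}
\item Let $\phi,\phi'$ be colorings of $K[Z]$ that differ somewhere on $\partial Z$, and let $J$ be the set of cut edges at whose ends in $Z$ they differ. Then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $U$ is free, $\phi$ and $\phi'$ differ everywhere on $\partial Z$, and giving each vertex of $\partial Z$ its third color leaves no coloring for $U$.
\item $g_K(Z)=4$, and some nonempty unmarked $U'\subseteq U$ satisfies $p_K(U')\le3j(U')-1$, where $j(U')$ counts the edges of $J$ with an end in $U'$.
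\end{enumerate}
\item If $g_K(Z)=3$ and $\rho_K(Z)\ge1$, then $U$ is free and unmarked.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Form an instance $N$ from $K[U]$ by adding a vertex $w$ at which color $3$ is banned. Attach the edges of $J$ to $w$, so that the colors $1$ and $2$ of $w$ act as $\phi$ and $\phi'$ do. Replace the other cut edges with the bans they induce.

The instance $N$ fails to be admissible exactly when a set $U'$ as in (B) exists. In that case we are done if $g_K(Z)=4$, and we mark $w$ if $g_K(Z)=3$. Now $N$ is admissible and uncolorable, it has fewer than $n$ vertices, and $\rho(N)\ge-2$. By Lemma~\ref{GAP}(b), a critical subinstance of $N$ is either $N$ or the instance $N^-$ obtained by deleting the ban at $w$. By the minimality of $n$, it has no ban. So $N^-$ is critical and has no ban, which gives (A).

(b) Every nonempty subset of $Z$ has $\rho_K\ge\rho(K)+3\ge1$. So $\phi$ and $\phi'$ exist by Lemma~\ref{GAP}(c), and $U$ is free. Suppose that $U$ contains a marked vertex $u$. A set $U'$ as above would be a proper subset of $U$ with $g_K(Z\cup U')\le2$, so $w$ was not marked. Then $\rho(N^-)=2$, and $\{u\}$ has gap $2$ in $N^-$, a contradiction.
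\end{proof}

\begin{lemma}\label{EDGE}
Let $T\subsetneq V$, and suppose that $G[T]$ becomes uncolorable when an edge $qr$ is added. Let $K$ be a critical subinstance of the result, and let $Y=V(K)$, so that $q,r\in Y$. If $K$ has a ban, then $K$ is not admissible and $\rho(Y)\le1$. If $K$ has no ban, then $Y$ is rigid.
\end{lemma}
\begin{proof}
If $K$ is not admissible, mark $q$; this makes it admissible. If $K$ has a ban, then $\rho(Y)\le-3+3+1$, and by \eqref{ONE} the new mark was needed.

Otherwise let $\emptyset\ne Z\subsetneq Y$. Then $g_K(Z)\ge3$. If there is a new mark and it is outside $Z$, then $\rho_K(Z)\ge p(Z)\ge1$, so $g_K(Z)\ge4$ by Lemma~\ref{BIT}(b). Removing the new edge and the new mark gives $p(Y)\le p(Z)$ in both cases.
\end{proof}

\begin{lemma}\label{CONST}
Let $2\le|T|<n$ and $g(T)\le4$. Suppose that (A) holds for every two colorings of $G[T]$ that differ on $\partial T$. Then colors can be renamed so that every coloring of $G[T]$ is constant on $\partial T$. Moreover, for some $q,r\in\partial T$, adding a straight edge $qr$ to $G[T]$ creates a critical subinstance $K$ with a ban. In particular, $\rho(V(K))\le1$.
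\end{lemma}
\begin{proof}
Two such colorings exist; rename colors so that they are constantly $1$ and $2$ on $\partial T$. By (A), every coloring of $G[T]$ is constant on $\partial T$, and no constant extends to the free set $V\setminus T$. After deleting all bans, $G$ has a coloring $\psi$, and so $\psi(q)\ne\psi(r)$ for some $q,r\in\partial T$. Adding the straight edge $qr$ makes $G[T]$ uncolorable, and $\psi$ colors every subinstance of the result that has no ban.
\end{proof}

\begin{lemma}\label{TIGHT}
If $2\le|T|<n$ and $g(T)=3$, then $\rho(G)=-2$, and $(V\setminus T)\cup\partial T$ lies in an unmarked proper subset $B$ of $V$ with $p(B)=5$.
\end{lemma}
\begin{proof}
Let $U=V\setminus T$ and $S=\partial T$. By Lemma~\ref{BIT}, $U$ is free and unmarked, and Lemma~\ref{CONST} applies. Let $q$ and $K$ be as in that lemma. Since $\rho(V(K))\le1$, we have $\rho(G)=-2$ and $g(V(K))=3$. Thus $G$ is admissible, and $V(K)$ contains every mark by Lemma~\ref{BIT}(b). Each marked vertex $u$ lies in a dense subset of $T$. Otherwise, moving the mark from $u$ to $q$ would make $K$ admissible and give $\rho(V(K))\le0$.

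For nonempty $A\subseteq S$, let $\delta(A)$ be the minimum of $p(X)-5$ over unmarked sets $X$ with $A\subseteq X\subseteq T$, or $\infty$ if there are none. If $S\subseteq X\subseteq T$, then $p(X\cup U)=p(X)-3$. So it suffices to prove $\delta(S)\le3$. The resulting set $B$ is proper because $\rho(G)\not\equiv5\pmod3$. Call $A\subseteq S$ a \emph{test set} if $|A|=2$ or $|A|=3<|S|$.

\emph{A test set $A$ with $\delta(A)\ge3$ lies in a rigid subset of $T$.} If $|A|=2$, then adding a straight edge on $A$ keeps $G[T]$ admissible, and Lemma~\ref{EDGE} applies. Let $|A|=3$. From $3(e(U)+d(U))=5|U|+3$ and $2e(U)+d(U)\ge3|U|$ we get $|U|\ge3d(U)-6\ge6$. Add to $G[T]$ a new triangle and a matching from it to $A$, with all new edges straight. The result is admissible and uncolorable, and it has fewer than $n$ vertices. A critical subinstance $K'$ contains all six new edges, so $Y=V(K')\cap T$ has gap $3$ in $K'$. If $K'$ had a ban, then $\rho(Y)\le0$. So it has none, and $Y$ is rigid by Lemma~\ref{GAP}(a).

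\emph{Every test set has $\delta\le2$.} Let $A$ be a smallest test set for which this fails. A rigid subset of $T$ containing $A$ has a mark, since $\delta(A)>0$. Adding a dense subset of $T$ through this mark gives a set with $p\le3$. Among the sets $Q$ with $A\subseteq Q\subseteq T$ and least $p(Q)$, choose a maximal one. Then $p(Q)\le3$, so by \eqref{ONE} there is a vertex $s\in S\setminus Q$. By submodularity,
\begin{equation}\label{ABS}
p(X)>p(X\cap Q)\quad\text{whenever $s\in X\subseteq T$ and $X$ meets $Q$}.
\end{equation}
In particular no such $X$ is rigid, so every test set that contains $s$ and meets $A$ has $\delta\le2$.

If $|A|=3$, then some pair $A'\subseteq A$ has $\delta(A')\ge2$ by submodularity. An unmarked set with $p\le7$ containing $A'$ and $s$ contradicts \eqref{ABS}. So let $A=\{a,a'\}$. Take unmarked sets $X\ni a,s$ and $X'\ni a',s$ in $T$ with $p\le7$. If $p(X\cap X')\ge6$, then $p(X\cup X')\le8\le p((X\cup X')\cap Q)$, contrary to \eqref{ABS}. Otherwise $X\cap X'$ is rigid and therefore misses $Q$. Now \eqref{THREE} gives $p(Q\cup X\cup X')\le p(Q)-1$, a contradiction.

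\emph{If all pairs in a triple have $\delta\le k$, where $k\in\{1,2\}$, then the triple has $\delta\le2k-1$.} Take the three sets with $p\le5+k$. If two of them meet in a set with $p\ge6$, use their union. Otherwise each pairwise intersection has $p=5$. If the three sets have a common vertex, use the union of these intersections. If not, use the union of the three sets and \eqref{THREE}.

This proves $\delta(S)\le3$ when $|S|\le3$. If $|S|\ge4$, choose a pair $A$ with the largest value $k=\delta(A)$. Whether $k$ is $0$, $1$ or $2$, every triple containing $A$ has $\delta=k$. The unmarked subsets of $T$ that contain $A$ and have $p=5+k$ are closed under union. Hence $\delta(S)=k\le2$.
\end{proof}

\begin{lemma}\label{BLOCK}
Every unmarked set $B\ne V$ with $p(B)=5$ and $|B|\ge2$ is free.
\end{lemma}
\begin{proof}
Otherwise $\rho(B)=2$. By Lemma~\ref{TIGHT} we have $g(B)=4$ and $\rho(G)=-2$, so $G$ is admissible. Outcome (B) of Lemma~\ref{BIT} would make $B\cup U'$ dense and unmarked. So Lemma~\ref{CONST} gives a nonempty subset of $B$ with $\rho\le1$. But every such subset has $\rho\ge5-3$.
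\end{proof}

\begin{lemma}\label{EXC}
Suppose that $V-v$ is free and rigid. Then $v$ has degree two. The set $V-v$ contains a mark, is not one of the sets $D_u$, and is not the union of two rigid proper subsets.
\end{lemma}
\begin{proof}
The vertex $v$ is banned, so $\rho(G)\le\rho(\{v\})-3=-1$. Also $\rho(G)=p(V-v)+2-3d(v)$ and $d(v)\ge2$. If $V-v$ is unmarked, then $p(V-v)=5$, so $\rho(G)=-2$ and $V$ is dense, contrary to (M1). Hence $p(V-v)\le3$ by (M2), and $d(v)=2$. The two neighbors $q,r$ of $v$ are distinct, since otherwise $\{v,q\}$ is dense and has $\rho\le0$.

Give $q$ the color matched with the banned color of $v$. This does not extend to $G-v$, so what remains of $G-v$ has a critical subinstance $K$ with a ban. The set $Y=V(K)+q$ has $\rho(Y)\le p(\{q\})+\rho(K)\le2$. If $r\notin Y$, then $Y+v$ has gap $3$ and $v\in\partial(Y+v)$, contrary to Lemmas~\ref{TIGHT} and~\ref{BLOCK}. So $r\in Y$ and $\rho(Y+v)\le-2$. Therefore $Y=V-v$ and equality holds throughout: $q$ is unmarked, $\rho(K)=-3$, and $K$ is all that remains of $G-v$.

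Lemma~\ref{GAP}(a) for $K$ now shows that every proper subset of $V-v$ containing $q$ has $p\ge5$. The same holds for $r$. So a rigid proper subset of $V-v$ containing $q$ or $r$ is unmarked. It cannot contain both, since adding $v$ would give a dense unmarked proper subset of $V$. As $V-v$ has a mark, it is not the union of two rigid proper subsets.

Finally, if $V-v=D_u$, then it is the only dense proper subset of $V$. We could then move the mark from $u$ to $q$, preserving (M1) and (M2). But $q$ must be unmarked.
\end{proof}

A \textbf{part} is a single banned vertex, or a maximal set among the free rigid sets with at most $n-2$ vertices. By Lemma~\ref{EXC}, the parts partition $V$ and each $D_u$ lies in a part. By Lemmas~\ref{BLOCK} and~\ref{EXC}, so does each unmarked proper set with $p=5$. Thus a part is either unmarked with $p=5$, or contains a mark and has $p\le3$.

A union of parts is \textbf{closed}. The \textbf{closure} of a set is the union of the parts that meet it; taking the closure increases neither $p$ nor $\rho$. Let $H$ be obtained from $G$ by contracting each part to a vertex. We identify closed sets with vertex sets of $H$. A part $P$ is \textbf{low} if $\rho(P)=5$ and $d(P)=3$, and \textbf{thin} if $\rho(P)=2$ and $d(P)=2$. For a nonempty closed set $X$, let $\lambda(X)$ be the least value of $p$ on a part in $X$, and let $\tau(X)=p(X)-\lambda(X)$.

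\begin{lemma}\label{PART}
\leavevmode
\begin{enumerate}
\item A closed set $T$ with $2\le|T|<n$ has $g(T)\ge4$. Every nonempty closed set $T\ne V$ has $\rho(T)\ge2$.
\item Every part $P$ has $\rho(P)\in\{2,3,5\}$, and $d(P)\ge3$ unless $P$ is thin.
\item If a closed set $X$ has at least two parts and $\tau(X)\le0$, then $X=V$, or $X=V-v$ for a thin banned vertex $v$. The graph $H$ is simple.
\item Let $T$ be closed with $|T|\ge2$ and $g(T)=4$, and let $U=V\setminus T$. Then $U$ is unmarked. If two colorings of $G[T]$ differ on $\partial T$, then they agree at the ends of at most $1-b(U)$ cut edges. In particular, a part with $p=2$ contains every mark.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $g(T)=3$, then the set $B$ of Lemma~\ref{TIGHT} lies in a part that meets both $T$ and its complement, which is impossible. Single vertices have $\rho\ge2$.

(b) This follows from (a) and $3d(P)-\rho(P)=g(V\setminus P)\ge4$.

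(c) Among the nonempty subsets of $X$ with least $p$, take a maximal one $Z$. It is rigid and closed. It is not a single part, since then $\tau(X)\le0$ would give $Z=X$. If $Z$ is free, then $|Z|=n-1$ and Lemma~\ref{EXC} applies. If $Z$ has a ban and no mark, then $Z=V$ by Lemma~\ref{BLOCK}. If it has a ban and a mark, then $\rho(Z)\le0$, so again $Z=V$.

Two parts joined by two edges would therefore cover $V$ or $V-v$. The first is impossible because no part has $n-1$ vertices, and the second by Lemma~\ref{EXC}.

(d) By (a) and Lemma~\ref{CONST}, some pair of colorings satisfies (B). For any such pair, take $U'$ in (B) maximal. Suppose that $U'\ne U$. Then $T\cup U'$ has gap $3$, and Lemma~\ref{TIGHT} gives a set $B$. This set lies in a part, hence in $U$. So it meets $U'$, and $U'\cup B$ contradicts maximality. Thus $U'=U$ is unmarked. Combining $p(U)\le3|J|-1$ with $p(U)-3b(U)-3d(U)=-4$ gives $d(U)-|J|\le1-b(U)$. Pairs satisfying (A) obey the same bound.
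\end{proof}

\begin{lemma}\label{LOW}
Let $x$ be a low part.
\begin{enumerate}
\item $G[x]$ is colorable with any two new bans.
\item Let $a,a',a''$ be the outer ends of the three cut edges of $x$, in any order. There is a perfect matching between the colors of $a$ and $a'$ such that, for each matched pair, $x$ can be colored whatever the color of $a''$.
\item A thin part has no low or thin neighbor in $H$.
\item No three low parts form a triangle in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma~\ref{GAP}(c). The \emph{state} of a coloring of $x$ is the triple of colors that it forbids at the outer ends of the three cut edges. By (a), some state avoids any two prescribed coordinate values. In particular, every coordinate takes all three values.

(b) Call $(i,j)$ bad if all states that avoid $i$ in the first coordinate and $j$ in the second have the same third coordinate. Suppose that $(i,j)$ and $(i,j')$ are bad, with $j\ne j'$ and with third coordinates $k$ and $k'$. Every state that avoids $i$ in the first coordinate ends in $k$ or $k'$, so $k\ne k'$ by (a). Hence every such state has $j$ or $j'$ as its second coordinate. By (a), it follows that the bad pairs contain no full row, no full column and no $2\times2$ block. By Hall's theorem, the remaining pairs contain a perfect matching.

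(c) Two adjacent thin parts would form a closed proper set with $\rho=1$. Suppose that a thin part $P$ is adjacent to $x$, and let $q$ be the outer end of the other cut edge of $P$. Take two colorings of $P$ that differ at the end of the edge to $x$, and a color of $q$ compatible with both. No coloring of $G-P-x$ gives this color to $q$, since it would extend to $x$ and then to $P$. Lemma~\ref{GAP}(d) gives a set $Y\ni q$ in $G-P-x$ with $\rho(Y)\le2$. Then $\rho(Y\cup P)\le1$, and the closure of $Y\cup P$ misses $x$. This contradicts Lemma~\ref{PART}(a).

(d) The complement of such a triangle has gap $3$, so it is a single vertex $v$. Say color $3$ is banned at $v$. Fix a part $x$ of the triangle, with the third coordinate of its states referring to $v$. For $c\in\{1,2\}$, let $R_c$ be the set of pairs $(i,j)$ such that some state $(i,j,k)$ has $k\ne c$. By (a), $R_c$ does not lie in one row or one column.

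Give $v$ the color $c$. By (a), the other two parts can be colored in two ways that put pairs $(\alpha,\beta)$ and $(\alpha',\beta')$, with $\alpha\ne\alpha'$, on the two neighbors of $x$. Neither coloring extends, so each element of $R_c$ agrees with both pairs in some coordinate. Hence $\beta\ne\beta'$ and $R_c=\{(\alpha,\beta'),(\alpha',\beta)\}$.

The sets $R_1$ and $R_2$ intersect, and together they meet all rows and columns. So we may name the first two coordinates so that $R_1=\{(2,2),(3,3)\}$ and $R_2=\{(1,1),(3,3)\}$. Every state is then $(1,1,1)$, $(2,2,2)$ or $(3,3,k)$.

Suppose that $(3,3,k)$ occurs with $k\ne3$. Then the first and third cut edges have different ends in $x$. Join these ends by an edge that forbids equal first and third coordinates, mark one end, and ban the first coordinate $3$. The result is admissible and uncolorable, but it is colorable without the ban. All its nonempty sets have $\rho\ge5-3-1-3=-2$, contrary to the minimality of $n$.

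So each of the three parts behaves as a single vertex joined to $v$ by a straight edge. The resulting triangle cannot be colored from the lists $\{2,3\}$, nor from the lists $\{1,3\}$. Its matchings therefore preserve both sets, so they are straight. Then $G$ is uncolorable without its ban, a contradiction.
\end{proof}

\begin{lemma}\label{FIVE}
Let $xyz$ be a path of low parts in $H$. If a closed set $T$ contains $x$ and its two neighbors other than $y$, but contains neither $y$ nor $z$, then $g(T)\ge5$.
\end{lemma}
\begin{proof}
Suppose that $g(T)=4$. The set $U=V\setminus T$ is unmarked by Lemma~\ref{PART}(d). Let $t$ be the end in $x$ of the edge $xy$.

\emph{Step 1. For no $q\in T\setminus x$ do the pairs $(\phi(t),\phi(q))$, over all colorings $\phi$ of $G[T]$, form a matching.} Otherwise a new edge $tq$ makes $G[T]$ uncolorable. The closure of the set $Y$ in Lemma~\ref{EDGE} has at least two parts and misses $y$. It is rigid or has $\rho\le1$, contrary to Lemma~\ref{PART}.

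\emph{Step 2. Colorings of $G[T]$ that agree at $t$ agree on $\partial T$.} Suppose that $\phi$ and $\phi'$ violate this. By Lemma~\ref{PART}(d), $U$ is free and they differ at the ends of all other cut edges. Let $s$ be the outer end of the third cut edge of $y$. Then $s\notin T$, since otherwise $g(T\cup y)\le3$. By Lemma~\ref{LOW}(b), choose a color $\alpha$ of $s$ which, together with $\phi(t)$, lets $y$ be colored whatever the coloring of $z$.

Form an instance $N$ on $U\setminus(y\cup z)$ and a new unmarked vertex $w$ with one ban, which simulates $\phi$ and $\phi'$ as in Lemma~\ref{BIT}. There is no dense set in $N$. Indeed, a dense set $U'+w$ would give $g(T\cup U')\le3$, while the closure of $T\cup U'$ misses $y$.

No coloring of $N$ gives $\alpha$ to $s$, since it would extend to $T$, $z$ and $y$ in turn. Color $s$ with $\alpha$ and take a critical subinstance of the rest of $N$. Having no mark, it has a ban. So some set $Y\ni s$ has $\rho_N(Y)\le2$, and it must contain $w$. Then $\rho(T\cup(Y-w))\le\rho(T)$. Adding $y$ gives a set of gap at most $3$ whose closure misses $z$, a contradiction.

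\emph{Step 3.} There is a cut edge other than $xy$, since otherwise any coloring of $G[U]$ would extend to $G$. By Steps 1 and 2, the color of the end in $T$ of each such edge is a function of the color of $t$ that is neither constant nor injective. So $t$ takes three colors, and $U$ is free by Lemma~\ref{PART}(d). Now $p(U)=3d(U)-4$, and $p(U)\ge6$ by Lemma~\ref{PART}(c). Thus $d(U)\ge4$.

Two colorings that differ at $t$ agree on at most one cut edge. Hence we can name three vertices $q_1,q_2,q_3\in\partial T\setminus x$ and their colors so that $q_i$ has color $1$ when $t$ has color $i$, and color $2$ otherwise.

Every coloring of $G[T\setminus x]$ extends to $x$. So none of them gives color $3$ to some $q_i$, and none gives color $1$ to two of the $q_i$. Lemma~\ref{GAP}(d) yields closed sets $T_i\subseteq T\setminus x$ with $q_i\in T_i$ and $\rho(T_i)=2$. Suppose that $T_i$ and $T_j$ are disjoint. No edge joins them, by Lemma~\ref{PART}(a), so we can color both with $q_i$ and $q_j$ colored $1$. This does not extend to $T\setminus x$. By \eqref{REL}, some nonempty subset of $T\setminus x$ has $\rho\le4-3$, contrary to Lemma~\ref{PART}(a).

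So the sets $T_i$ meet pairwise, and their union $T'$ has $\rho(T')=2$. It follows that $\rho(G)=-2$, $g(T')=4$ and $\rho(T)=2$. As $\rho(T\setminus T')>0$, some $q\in T'$ has a neighbor in $T\setminus T'$. Apply Lemma~\ref{PART}(d) to $T'$. Two colorings of $G[T]$ that agree at $t$ agree at all three $q_i$, and hence at $q$. Two that differ at $t$ agree at exactly one $q_i$, and hence differ at $q$. This contradicts Step 1.
\end{proof}

A \textbf{line} is a closed set $L$ with at least two parts that misses some low part and has $\tau(L)=1$. The function $\tau$ is submodular on intersecting closed sets, so Lemma~\ref{PART}(c) gives the following two facts.
\begin{enumerate}[label=(L\arabic*), leftmargin=4em]
\item If two lines share at least two parts and their union misses a low part, then their union and their intersection are lines.
\item A part with $p=5$ has at least two neighbors in every line containing it, since otherwise its removal would make $\tau$ negative.
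\end{enumerate}
An \textbf{arc} is an ordered pair $xy$ of adjacent low parts such that $y$ has a low neighbor other than $x$. The next lemma is the main reduction.

\begin{lemma}\label{ARC}
For every arc $xy$ there is a line $L_{xy}$ containing $x$ with the following properties.
\begin{enumerate}
\item It contains neither $y$ nor a low neighbor of $y$ other than $x$.
\item No line properly contained in it contains $x$.
\item If $x'\ne y$ is a low neighbor of $x$, then $L_{x'x}\subsetneq L_{xy}$.
\item Each of its parts has at least two neighbors in it, and each of its low parts other than $x$ has three.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A,A'$ be the neighbors of $x$ other than $y$. Neither is a low neighbor of $y$, by Lemma~\ref{LOW}(d). If they are adjacent, then $L_{xy}=x\cup A\cup A'$ is a line satisfying (a) and (b).

Suppose that they are not adjacent. Let $a\in A$ and $a'\in A'$ be the ends of the edges from $x$. Delete $x$ and $y$, and identify $a$ with $a'$ along the matching of Lemma~\ref{LOW}(b). Mark the new vertex $v^*$. The result is admissible. It is uncolorable, since a coloring would extend to $y$ and then to $x$. Let $K$ be a critical subinstance; it contains $v^*$. By Lemma~\ref{LOW}(a), a low part other than $A,A'$ that meets $K$ has all three cut edges in $K$.

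Let $R=(V(K)-v^*)\cup\{a,a'\}\cup x$, and let $L=L_{xy}$ be the closure of $R$. Then (a) holds. Replacing $v^*$ with $a,a'$ raises the potential by at most $6$, and adding $x$ lowers it by $1$. If $K$ has a ban, then $\rho(L)\le\rho(K)+5\le2$, contrary to Lemma~\ref{FIVE}. So $K$ has no ban.

Let $P\ne x$ be a part in $L$, and let $Z$ be the set of vertices of $K$ that come from $P$. Then $Z\ne V(K)$, because $A$ and $A'$ are not adjacent and $G[P]$ is colorable. If $P\in\{A,A'\}$, then
\[
p(P\cup R)-p(P)\le-g_K(Z)+5-1\le1.
\]
Otherwise $v^*\notin Z$ and $\rho_K(Z)\ge1$. So $g_K(Z)\ge4$ by Lemma~\ref{BIT}(b), and
\[
p(P\cup R)-p(P)\le-g_K(Z)+6-1\le1.
\]
Hence $\tau(L)\le1$, and $L$ is a line.

For (b), suppose that a line $L'\subsetneq L$ contains $x$. It contains $A$ and $A'$ by (L2). Let $Z\subsetneq V(K)$ consist of the vertices that come from $L'$. Then
\[
3\le p(L)\le p(L'\cup R)\le p(L')-g_K(Z)\le6-3,
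\]
so equality holds throughout. Thus $L'$ is unmarked, while $L'\cup R$ is not, and $K$ has a mark outside $Z$. The unmarked set $L'\cap R$ does not lie in a part, so $\rho_K(Z)\ge p(L'\cap R)-5\ge1$. This contradicts Lemma~\ref{BIT}(b).

We now have (a) and (b) for all arcs. In (c), the pair $x'x$ is an arc, and both lines miss $y$. By (L2) they share $x'$ and one of its neighbors. So their intersection is a line, and it equals $L_{x'x}$ by (b). This proves (c). It also proves the second statement of (d) for $A$ and $A'$; for the other low parts it was shown above.

Finally, suppose that a part $P$ has at most one neighbor in $L=L_{xy}$. By (L2), $p(P)\le3$. If $p(P)=3$, then $L\setminus P$ is a line, contrary to (b). If $p(P)=2$, then $L\setminus P$ is unmarked and has $p\le4$, which is impossible.
\end{proof}

By Lemmas~\ref{LOW}(d) and~\ref{ARC}(c), the low parts induce a forest $F$ in $H$. If $F$ is nonempty, fix a low part $y^*$.

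\begin{lemma}\label{CORE}
Every component of $F$ with at least three vertices has an edge, called its \textbf{core}, with the following property. If $x$ is a vertex of the component not on the core, and $y$ is the next vertex toward the core, then $L_{xy}$ misses $y^*$.
\end{lemma}
\begin{proof}
We first show that two lines $L_{xy}$ and $L_{x'y}$ with $x\ne x'$ share at most one part. Otherwise their union $Y$ is a line. If the third neighbor of $y$ is not in $Y$, then $\tau(Y\cup y)=0$. That neighbor is then thin by Lemma~\ref{PART}(c), contrary to Lemma~\ref{LOW}(c). So it is in $Y$, and $p(Y\cup y)=\lambda(Y)-3$. By \eqref{ONE}, $\lambda(Y)=5$. Thus $Y\cup y$ is unmarked with $p=2$, so it is $V$, and $\rho(G)=-1$ by (M1). One of the two lines contains the banned vertex and so has gap $4$, contrary to Lemma~\ref{FIVE}.

Call an arc bad if its line contains $y^*$. If the component has no bad arc, any edge will do. Otherwise choose a bad arc $xy$ for which the side of $x$ in the tree is smallest, and take $xy$ as the core. By this choice, no arc on the side of $x$ that points toward the core is bad.

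Suppose that such an arc on the side of $y$ is bad. By Lemma~\ref{ARC}(c), so is an arc $x'y$ with $x'\ne x$. Lemma~\ref{ARC}(a) gives $y^*\ne x,x'$. By Lemma~\ref{ARC}(d), both lines contain $y^*$ and its neighbors, a contradiction.
\end{proof}

A component of $F$ with at most two vertices is its own core. A low part $x$ that is not on a core is \textbf{served}, and we write $L_x$ for the line $L_{xy}$ of Lemma~\ref{CORE}. A \textbf{cluster} is a line that is a union of lines $L_x$. All clusters miss $y^*$. So two clusters that share two parts have a cluster as their union. Also, by (L1), (L2) and Lemma~\ref{ARC}(b), a cluster that contains a served part $x$ contains $L_x$.

We now define the charges. Let $\sigma(P)=10,6,7$ when $\rho(P)=5,3,2$, respectively. Let $h(P)=2$ if $\rho(P)=5$, and $h(P)=1$ otherwise. For a part $P$ with $d_Y(P)$ neighbors in a closed set $Y\supseteq P$, put
\[
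\gamma_Y(P)=\tfrac52\min\{h(P),\,d(P)-d_Y(P)\},\qquad \mu_Y(P)=\sigma(P)-3d_Y(P)-\gamma_Y(P).
\]
If $Y$ has $n_2(Y)$ parts with $\rho=2$, then the total charge of $Y$ is
\begin{equation}\label{SUM}
\mu(Y)=\sum_{P}\mu_Y(P)=2\rho(Y)+3n_2(Y)-\sum_P\gamma_Y(P).
\end{equation}

\begin{lemma}\label{DIS}
Let $Y$ be a cluster or $Y=V$. Then $\mu(Y)\le0$, and $\mu(Y)\le-\frac32$ if $Y$ contains a part with $\rho=3$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$. If $Y=V$, let $L_1,L_2,\dots$ be the maximal clusters.

If $Y$ is a cluster, choose a served part $x$ in $Y$ with $L_x=L_{xy}$ maximal. If $x$ lay in $L_{x'}$ for another served part $x'$ in $Y$, then $L_{x'}$ would contain $L_x$ and $y$, contrary to maximality. It follows from Lemma~\ref{ARC}(d) that $y$ is not in $Y$. In this case let $L_1,L_2,\dots$ be the maximal clusters in $Y\setminus x$.

In both cases the $L_i$ pairwise share at most one part, and they cover all served parts of $Y$ except $x$. Call a part of $Y$ \textbf{needy} if it is low or thin and lies in no $L_i$. Each part $P$ starts with charge $\mu_Y(P)$, and each $L_i$ starts with charge $0$. The discharging rules are as follows.
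\begin{enumerate}[label=\textbf{R\arabic*.}, leftmargin=4em]
\item Each part $P$ sends $\mu_{L_i}(P)$ to each $L_i$ that contains it.
\item Each needy part sends $\frac12$ to each neighbor in $Y$ that is not needy.
\end{enumerate}
Each $L_i$ ends with charge $\mu(L_i)$, to which the induction hypothesis applies.

Let $P$ be a part that is not needy. Suppose that it lies in $k$ of the $L_i$, and that $j$ of its edges in $H[Y]$ lie in no $L_i$. Its final charge is at most
\[
(1-k)\sigma(P)-\tfrac52j-\gamma_Y(P)+\sum_{L_i\supseteq P}\gamma_{L_i}(P).
\]
If $k\ge2$, this is at most $0$ because $\sigma(P)\ge5h(P)$. If $k=1$, it is at most $0$ because $\gamma_{L_i}(P)\le\gamma_Y(P)+\frac52j$. If $k=0$, then $j\ge2$ and $P$ is neither low nor thin. The charge is then at most $10-10$, $6-\frac{15}2$ or $7-\frac{15}2$ when $\rho(P)=5$, $3$ or $2$, respectively.

A needy thin part starts with $1$ and sends $\frac12$ to both neighbors, by Lemma~\ref{LOW}(c). A needy part on a core has all three neighbors in $Y$, so it starts with $1$. Only the other part of its core can be a needy neighbor, so it ends with at most $0$. The part $x$, if it was defined, starts with $\frac32$. Its two neighbors in $Y$ are not thin, and are served if they are low. So $x$ ends with $\frac12$.

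This proves the lemma for $Y=V$. For a cluster it gives $\mu(Y)\le\frac12$, and $\mu(Y)\le-1$ if $Y$ contains a part with $\rho=3$. Now use \eqref{SUM}, in which the last sum is a multiple of $\frac52$, and recall that $\rho(Y)\ge2$.

If $\lambda(Y)=5$, then $Y$ has at most one ban, so $2\rho(Y)+3n_2(Y)$ is $12$ or $9$. If $\lambda(Y)=2$, then $Y$ is free and only one of its parts has a mark, so this number is $9$. In these cases $\mu(Y)\le\frac12$ forces $\mu(Y)\le-\frac12$. If $\lambda(Y)=3$, then $Y$ is free and the number is $8$, so $\mu(Y)\le-1$ forces $\mu(Y)\le-2$.
\end{proof}

Finally, $\mu(V)=2\rho(G)+3n_2(V)$, where $\rho(G)\ge-2$ and $n_2(V)\ge1$. By Lemma~\ref{DIS}, we must have $\rho(G)=-2$ and $n_2(V)=1$, and no part has $\rho=3$. So $G$ has exactly one ban and no marks, and $p(V)=1$. Then $G$ is not admissible, contrary to (M1).
\end{proof}

\section{Plane graphs}\label{sec:3}
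In this section there are no marks, so $p(X)=5|X|-3e(X)$. Graphs in $\mathscr H$ need not be sparse, but we show that minimal counterexamples are. For a $2$-connected plane graph $N$ with outer cycle $C$, Euler's formula gives
\[
s(N):=\sum_{f\text{ inner}}(\deg(f)-5)=p(V(N))-|C|-5.
\]
Let $f_k$ be the number of inner $k$-faces, and let $\nu_k$ be the number of vertices of degree two on them.

\begin{lemma}\label{DISK}
Let $N\in\mathscr H$ be $2$-connected, and suppose that all vertices not on the outer cycle $C$ have degree at least three. Then $V(N)$ is not dense. If moreover $N\ne C$ and $\nu_3=0$, then
\begin{enumerate}
\item $s(N)\ge\min\{0,\,1-\nu_4/2\}$;
\item $s(N)\ge4-\nu_4/2$ if $f_3>0$;
\item $s(N)\ge7-\nu_4/2$ if $f_3>0$ and no inner $3$-face has an edge on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $N\ne C$. A cycle sharing an edge with a different triangle has length at least nine. Otherwise the cycle itself, or one of its arcs closed by an edge of the triangle, gives a forbidden normal adjacency. In particular, no $5^-$-cycle has a chord.

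Suppose that an inner $4$-face $uvwz$ shares the edge $uv$ with an inner $5^-$-face $f$. They are not normally adjacent, so we may assume that $w$ is on $f$. Then $vw$ is an edge of $f$, and $v$ is a vertex of degree two not on $C$, a contradiction.

Let $F_3$ count the inner faces adjacent to inner $3$-faces. Let $F$ count the inner faces adjacent to inner $3$- or $4$-faces. The former have length at least nine and the latter at least six, so
\[
s(N)\ge3F_3+F-\tfrac32f_3-\tfrac12(f_3+2f_4).
\]

The vertices of degree at least three cut the boundary of each inner $3$- or $4$-face into at least two paths, and consecutive paths lie on different neighboring faces. Join the face to its neighbor across each path. This gives a bipartite plane multigraph with no facial walk of length two. If it is nonempty and has $k$ vertices, then it has at most $2k-4$ edges. Apply this to the $3$-faces alone, and then to the $3$- and $4$-faces together, allowing one vertex for the outer face. We obtain
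\[
f_3\le2F_3+\nu_3-2\quad\text{if }f_3>0,\qquad f_3+2f_4\le2F+\nu_3+\nu_4-2\quad\text{if }f_3+f_4>0.
\]
The first bound improves by $2$ if no inner $3$-face has an edge on $C$. This proves (a)--(c). Without the terms $-2$, both bounds always hold. Hence $s(N)\ge-2\nu_3-\nu_4/2\ge-|C|$, that is, $p(V(N))\ge5$.
\end{proof}

\begin{lemma}\label{FILL}
Let $G\in\mathscr H$ be $2$-connected, and let $S$ be a set of vertices on its outer cycle. Suppose that an $\mathscr M$-coloring of $G[S]$ extends to $G-v$ for every $v\notin S$, but not to $G$. Then $G$ is sparse, and $p(V(G))\le p(Z)-3$ whenever $S\subseteq Z\subsetneq V(G)$.
\end{lemma}
\begin{proof}
Let $S\subseteq Z\subsetneq V(G)$, and suppose that $G-Z$ is sparse. The coloring extends to $G[Z]$ but not to $G$. So Theorem~\ref{MR} gives a set $Z'\supsetneq Z$ with $p(Z')\le p(Z)-3$. Repeating this gives $p(V(G))\le p(Z)-3$. It remains to show that $G$ is sparse.

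Suppose not. A minimal dense set $X$ induces a $2$-connected graph. Choose $X$ so that the closed disk bounded by the outer cycle of $G[X]$ contains as few vertices as possible. Let $U$ consist of the vertices in this disk that are not in $X$. By the choice of $X$, the graph $G[U]$ is sparse. All neighbors of $U$ are in $X\cup U$, so the first paragraph gives
\[
p(X\cup U)-p(X)=p(V(G))-p(V(G)\setminus U)\le0.
\]
Thus the subgraph drawn in the disk has a dense vertex set. It is $2$-connected. Its internal vertices are not in $S$, so they have degree at least three. This contradicts Lemma~\ref{DISK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PL}]
For $|S|\le1$ we may assume that $|S|=1$. A counterexample with fewest vertices is $2$-connected, since otherwise we can color its blocks in turn. Draw it with $S$ on the outer face. By Lemma~\ref{FILL}, it is sparse and $p(V(G))\le5-3$, a contradiction.

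Now let $S=V(C)$ for a cycle $C$, and suppose that a coloring does not extend. Replace $G$ with a minimal subgraph containing $C$ to which it does not extend. Then $C$ has no chord and $G-S$ is connected, so we may take $C$ as the outer cycle. By the first case, $G$ is $2$-connected. Since $p(S)=2|C|$, Lemma~\ref{FILL} gives $s(G)\le|C|-8$.

As $C$ has no chord, $\nu_3=0$. Also, an inner $4$-face with a vertex of degree two consists of two edges of $C$ and one internal vertex. If $|C|\le7$, then $\nu_4\le3$, and Lemma~\ref{DISK}(a) gives $s(G)>-1$, a contradiction. This proves (a).

For (b), let $8\le|C|\le12$. If $G$ is triangle-free, then Theorem~\ref{OLD} applies. So $G$ has a triangle. It bounds a face by (a) and minimality, so $f_3>0$.

Consider the inner $3$-faces with an edge on $C$ and the inner $4$-faces with a vertex of degree two. Let $j$ be their number, and let $Y$ be the set of their internal vertices. These faces are pairwise nonadjacent, so a vertex of $Y$ on $i$ of them has at least $2i$ neighbors on $C$. Adding that vertex to a set containing $S$ lowers $p$ by at least $i$. If it is the last vertex of $G$ to be added, then $p$ drops by at least $3\max\{3,2i\}-5\ge i+3$.

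Together with Lemma~\ref{FILL}, this gives $p(V(G))\le p(S)-j-3$. Hence $s(G)\le4-j\le4-\nu_4$. If some inner $3$-face has an edge on $C$, then $j\ge\nu_4+1$, contrary to Lemma~\ref{DISK}(b). Otherwise we contradict Lemma~\ref{DISK}(c).
\end{proof}

\section{Final discussion}\label{sec:4}
The ratio $5/3$ in Corollary~\ref{SP} cannot be increased even for ordinary coloring. The $4$-Ore graphs are $4$-critical, have $(5n-2)/3$ edges for arbitrarily large $n$, and all their proper induced subgraphs are sparse \cite{KY}.

For DP-coloring the additive constant is exact as well. The example below simulates a chain of doubled edges, a standard obstruction for multigraphs \cite{BKP}. Let $D$ be obtained from $K_4$ by subdividing an edge $aa'$ with a vertex $b$. Let the matching on $ab$ exchange the colors $1$ and $2$, and let all other edges be straight. Then $a$ and $a'$ always have the same color. So if $a$ does not have color $3$, then $b$ has color $3$.

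Take a vertex $v$. For each $c\in[3]$, take three new copies of $D$, with vertices $a_i,b_i$ corresponding to $a,b$. Add straight edges $b_1a_2$ and $b_2a_3$, and edges $va_1$ and $vb_3$ that match color $c$ of $v$ with color $3$. If $v$ has color $c$, then $b_1$, $b_2$ and $b_3$ receive color $3$ in turn, which is a conflict. So this planar graph is not DP-$3$-colorable.

Every nonempty subset of $V(D)$ has $p\ge4$. A set $X$ that misses $v$ and meets $k\ge1$ copies of $D$ spans at most $k-1$ linking edges, so $p(X)\ge4$. If $v\in X$, then each of the three chains contributes at least $0$ to $p(X)$, so $p(X)\ge5$. Thus $3e(X)\le5|X|-4$ for every nonempty $X$.

We do not claim that the class $\mathscr H$ is optimal. The natural strongest statement of its kind is the first problem below, which we cannot settle. A positive answer would imply that planar graphs without cycles of length $4$ to $6$ are $3$-colorable, the remaining case of a question of Erd\H{o}s. Lu et al.\ \cite{LRWW} also partitioned every graph in $\mathscr G$ into an independent set and a forest, which suggests the second problem.

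\begin{problem}
Is every planar graph without triangles normally adjacent to $6^-$-cycles and without normally adjacent $4$-cycles DP-$3$-colorable?
\end{problem}

\begin{problem}
Can the vertex set of every sparse graph be partitioned into an independent set and a set that induces a forest?
\end{problem}

\end{document}
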